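\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\olB}{\overline{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\BB}{\wp^{\mathrm{BB}}}
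\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}

\title{Kobayashi--Ochiai for period maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On an arithmetic quotient of a bounded symmetric domain, the invariant metric dominates the Fubini--Study metric of the Satake--Baily--Borel compactification. We prove the corresponding statement for the Hodge metric of an arbitrary period map, and show that it characterizes the completion. It follows that period images of neat level are hyperbolically imbedded in their Baily--Borel compactifications.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The setup}\label{S:setup}

Let $\olB$ be a connected smooth complex projective variety, let $Z\subset\olB$ be a simple normal crossing divisor, and put $B=\olB\setminus Z$. We consider a polarized integral variation of Hodge structure $\bV$ on $B$ with unipotent local monodromy, and its period map
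\[
  \Phi: B\ \to\ \Gamma\backslash D .
\]
Write $\cF^p\to\olB$ for the canonical extensions of the Hodge bundles. The \emph{Griffiths line bundle} is
\begin{equation}\label{E:griffiths}
  \Lambda\ =\ \bigotimes_p\ \det\cF^p .
\end{equation}
Its Chern form $\omega$ on $B$ is the \emph{Hodge metric}. Up to a constant, $\omega$ is the pullback of the invariant metric on $D$, so it is degenerate wherever $d\Phi$ has a kernel.

Bakker--Filipazzi--Mauri--Tsimerman proved that $\Lambda$ is semiample \cite{BFMT}, and Hu--Liu--Shen have given a second proof \cite{HLS}. The resulting morphism
\begin{equation}\label{E:pi}
  \pi:\olB\ \to\ X=\Proj\ \bigoplus_{m\ge0}H^0(\olB,\Lambda^m)
\end{equation}
is the normal Satake--Baily--Borel completion of $\Phi$.

Suppose for a moment that $D$ is hermitian and $B=\Gamma\backslash D$. In this case the compactification $X$ is controlled by the invariant metric. Kobayashi--Ochiai \cite{KO} and Borel \cite{Bo} showed that $B$ is hyperbolically imbedded in $X$. Equivalently, a multiple of $\omega$ dominates the Fubini--Study metric of a projective embedding of $X$. This estimate underlies the classical extension theorems for maps to $\Gamma\backslash D$.

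We ask whether the Hodge metric controls the completion of an arbitrary period map in the same way. To our knowledge this has been open. Semiampleness supplies sections of $\Lambda^m$, but it does not bound their derivatives by $\omega$. The form $\omega$ is smaller than the Poincar\'e metric, and it can degenerate along subvarieties of $B$ and of every stratum of $Z$.

\subsection{The metric comparison}

The answer is affirmative, provided that one uses the right sections.

\begin{theorem}[see Theorem \ref{T:main}]\label{T:intro}
There exist $m>0$, a base point free subspace of $H^0(\olB,\Lambda^m)$, and a constant $C$, such that the associated morphism $f:\olB\to\bP^N$ satisfies
\begin{equation}\label{E:dom}
  f^*\FS\ \le\ C\,\omega\qquad\text{on }B .
\end{equation}
The map $f$ has the same fibres as $\pi$, and it embeds the open subset of $B$ on which $d\Phi$ is injective. Conversely, every morphism from $\olB$ to a projective space that satisfies an inequality \eqref{E:dom} factors through $\pi$.
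\end{theorem}

Thus the Hodge metric determines the completion. Two points of $\olB$ have the same image in $X$ if and only if no morphism to projective space that is Lipschitz for $\omega$ separates them.

\begin{remark}\label{R:pinch}
The bijection $X\to f(\olB)$ cannot always be an isomorphism, even when $\Phi$ is an immersion. Take a nonconstant period map on a curve that has a critical point $b$, and remove all the critical points to obtain $B$. Then $X=\olB$ and $\omega$ tends to zero at $b$, so \eqref{E:dom} forces $df_b=0$.
\end{remark}

\begin{remark}
The proof applies to any variation whose first nonzero Hodge bundle is a line bundle with semiample canonical extension. By \cite{BFMT} this includes smooth projective families of Calabi--Yau manifolds. In that case $\omega$ is the Weil--Petersson metric.
\end{remark}

\subsection{Hyperbolic imbedding}

Let $\Gamma$ be neat and arithmetic, and let $\wp\subset\Gamma\backslash D$ be the image of a proper period map. It is quasi-projective \cite{BBT}, and it has a Baily--Borel compactification $\BB$ \cite{BFMT}.

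\begin{theorem}[see Theorem \ref{T:hyp}]
The period image $\wp$ is hyperbolically imbedded in $\BB$.
\end{theorem}

Consequently Noguchi's convergence theorem holds for $\wp$ (Corollary \ref{C:noguchi}).

\begin{remark}
Borel's extension theorem for $\BB$ is proved in \cite{BFMT}. Earlier, Brunebarbe \cite{Br} and Deng \cite{De} established hyperbolicity properties, modulo the boundary, for compactifications of suitable finite \'etale covers. Outside the hermitian case the Kobayashi metric can be much larger than $\omega$, so \eqref{E:dom} is stronger than hyperbolic imbedding.
\end{remark}

\subsection{Ingredients of the proof}

Theorem \ref{T:intro} rests on three steps.
\begin{enumerate}
\item[(i)] We define \emph{tame} sections of $\Lambda^m$. They form the kernel of an algebraic derivation, and they obey the required gradient estimate (\S\ref{S:tame}).
\item[(ii)] Near each fibre of $\pi$ there are single-valued periods, and these are tame. They give coordinates at a dense set of points of every subvariety of the cone over $X$ (\S\ref{S:fibre}).
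\item[(iii)] A derivation with this many local solutions has enough global algebraic solutions (\S\ref{S:der}).
\end{enumerate}

Step (ii) builds on two earlier ideas. The limit line of \S\ref{S:limit}, and its constancy along the fibres of the completion, are due to Green--Griffiths--Robles \cite{GGR}. Periods attached to the smallest rational piece containing such a line are used as local functions in \cite{BFMT}. We prove the versions that we need.

\section{Hodge lines at infinity}\label{S:review}

This section collects the asymptotic Hodge theory used later. The results recalled in \S\S\ref{S:lmhs}--\ref{S:norm} are from \cite{Sch,CK,CKS,Ka,Ko}.

\subsection{Notation}\label{S:not}

\subsubsection{}\label{S:line}
Let $(\bH,Q)$ be a polarized integral variation of weight $w$ on $B$ with unipotent local monodromy. Denote its canonical extension by $(\cH,\nabla,\cF^\bullet)$. We assume that
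\[
  \cF^{a+1}=0\qquad\text{and}\qquad \Lambda=\cF^a\ \text{ is a line bundle.}
\]
Let $\Omega$ be a local frame of $\Lambda$, and let $\theta_\xi\Omega$ be the component of $\nabla_\xi\Omega$ orthogonal to $\Omega$. Up to a positive constant, the Chern form $\omega$ of $\Lambda$ is given by
\begin{equation}\label{E:omega}
  |\xi|^2_\omega\ =\ \|\theta_\xi\Omega\|^2\,/\,\|\Omega\|^2 .
\end{equation}
The Griffiths bundle \eqref{E:griffiths} is the special case $\bH=\bigotimes_p\bigwedge^{d_p}\bV$, where $d_p$ is the rank of the $p$-th Hodge bundle of $\bV$.

\subsubsection{}
Let $Z_i$ be the components of $Z$. Put $Z_J=\bigcap_{j\in J}Z_j$, with $Z_\emptyset=\olB$. For $b\in\olB$ let $I(b)=\{i\mid b\in Z_i\}$, and let $Z_J^*=\{b\mid I(b)=J\}$.

A \emph{chart} at $b$ is a polydisc $U$ centered at $b$ in which, after renumbering, $I(b)=\{1,\dots,k\}$, $Z_i=\{t_i=0\}$ and $Z=\{t_1\cdots t_k=0\}$. Set $z_i=(\log t_i)/2\pi\sqrt{-1}$ and $y_i=\operatorname{Im}z_i$. Let $H$ be the space of multivalued flat rational sections on $U\setminus Z$, and let $N_1,\dots,N_k$ be the monodromy logarithms. The sections
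\[
  \tilde v\ =\ \exp\big(\textstyle\sum z_iN_i\big)\,v,\qquad v\in H_\bC,
\]
trivialize $\cH|_U$. In this trivialization $Q$ is constant, and the Hodge filtration is a holomorphic map $\Psi$ from $U$ to a flag variety of $H_\bC$. If $\iota:B\hookrightarrow\olB$ is the inclusion, then
\[
  (\iota_*\bH_\bC)_b\ =\ \textstyle\bigcap_i\ker N_i ,
\]
and $\tilde v=v$ for $v$ in this space.

\subsubsection{}
Put $N_J=\sum_{j\in J}N_j$, and let $W^J$ be its weight filtration, \emph{centered at zero}. The operator $N_j$ is a fixed multiple of the residue of $\nabla$ along $Z_j$. Hence $N_J$ is an algebraic endomorphism of $\cH|_{Z_J}$, and the $W^J_\ell$ are algebraic subbundles.

\subsection{Limit Hodge filtrations}\label{S:lmhs}

\subsubsection{}
For $b'\in U\cap Z_J^*$ set
\begin{equation}\label{E:F}
  F_{b'}\ =\ \exp\big(\textstyle\sum_{i\notin J}z_iN_i\big)\,\Psi(b') .
\end{equation}
The pair $(W^J,F_{b'})$ is a mixed Hodge structure in which $\Gr_\ell$ has weight $w+\ell$. Each $N_j$ with $j\in J$ is a morphism of type $(-1,-1)$. Up to sign, $Q(\cdot,N_J^\ell\,\cdot)$ polarizes the primitive part of $\Gr_\ell$.

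These statements persist when $F_{b'}$ is moved by $\exp(\sum_{j\in J}h_jN_j)$ with $h_j\in\bC$. Such a move is the only effect of a change of chart. Along $Z_J^*$ the filtration \eqref{E:F} satisfies Griffiths transversality.

\subsubsection{}\label{S:deligne}
Let $H_\bC=\bigoplus I^{p,q}$ be the Deligne splitting. It induces the splitting of every mixed Hodge substructure. The form $Q$ pairs $I^{p,q}$ perfectly with $I^{w-p,w-q}$ and trivially with the other summands. Moreover
\[
  \overline{I^{p,q}}\ \equiv\ I^{q,p}\quad\text{mod}\ \bigoplus_{r<q,\ s<p}I^{r,s}.
\]
Since $F^a$ is a line, a mixed Hodge substructure that does not contain $F^a$ lies in $\bigoplus_{p<a}I^{p,q}$.

\subsubsection{}
Suppose that $J\subset J'$, and that $N=\sum_{j\in J'}m_jN_j$ with all $m_j>0$. Then $W^{J'}$ is the weight filtration of $N$ relative to $W^J$. In particular
\begin{equation}\label{E:rel}
  W^J_\ell\cap\ker N\ \subset\ W^{J'}_\ell .
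\end{equation}

\subsection{Hodge norms and Chern forms}\label{S:norm}

The next two facts hold for any polarized variation with unipotent local monodromy.

\subsubsection{}
The space $H_\bC$ has a basis of vectors $v$, each carrying a multidegree $(\ell_1,\dots,\ell_k)$, such that $W_\ell^{\{1,\dots,j\}}$ is spanned by those with $\ell_j\le\ell$. After shrinking $U$, these vectors satisfy
\begin{equation}\label{E:norm}
  \|\tilde v\|^2\ \le\ C\prod_{j=1}^k (y_j/y_{j+1})^{\ell_j}
  \qquad\text{when}\quad y_1\ge\dots\ge y_k\ge y_{k+1}=1
\end{equation}
\cite{CKS,Ka}. The same holds for every ordering of the coordinates.

\subsubsection{}\label{S:chern}
The integral of a top-degree polynomial in the Chern forms of the Hodge bundles equals the corresponding Chern number of the canonical extensions \cite{CKS,Ko}.

\subsection{The Hodge line along a stratum}\label{S:stratum}

\begin{lemma}\label{L:c}
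On each connected component of $Z_J$ there is an integer $c=c_J\ge0$ such that $N_J^{c+1}\Omega=0$ and $N_J^c\Omega\neq0$ at every point. The line bundle $\Lambda$ lies in $W^J_c$, and maps isomorphically onto a subbundle of $\Gr^{W^J}_c$.
\end{lemma}

\begin{proof}
At every point of $Z_J$, including points of deeper strata, $N_J^\ell$ is a morphism of mixed Hodge structures. By strictness,
\[
  N_J^\ell F^a\ =\ F^{a-\ell}\cap\im N_J^\ell .
\]
The dimension of the left side is lower semicontinuous, and that of the right side is upper semicontinuous. So this dimension is locally constant, which gives $c$.

A Jordan basis shows that $\ker N_J^{c+1}\subset W^J_c$, and that
\[
  \ker N_J^{c+1}\cap W^J_{c-1}\ \subset\ \ker N_J^c+\im N_J .
\]
Neither summand on the right contains $F^a$. For the second this follows from $F^a\cap\im N_J=N_JF^{a+1}=0$. By \S\ref{S:deligne} their sum does not contain $F^a$ either.
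\end{proof}

The primitive part of $\Gr^{W^J}_c$ is a polarized variation on $Z_J^*$. Its first nonzero Hodge bundle is spanned by the class $[\Omega]$. Let $\omega_J$ be the Chern form of this line; it is again given by \eqref{E:omega}. The graded connection on $Z_J$ has nilpotent residues, so Lemma \ref{L:c} identifies $\Lambda|_{Z_J}$ with the canonical extension of this line.

Now let $T\to Z_J$ be a morphism from a smooth projective variety of dimension $d$. Suppose that the preimage $T^\circ$ of $Z_J^*$ is the complement of a simple normal crossing divisor. Then \S\ref{S:chern} gives
\begin{equation}\label{E:deg}
  \int_{T^\circ}\omega_J^{\,d}\ =\ (\Lambda|_T)^d .
\end{equation}

\subsection{The limit line}\label{S:limit}

Given $b\in\olB$, put $I=I(b)$ and $c=c_I$, and define
\[
  L^\infty_b\ =\ N_I^c\,F^a_b\ \subset\ H_\bC .
\]

\begin{lemma}\label{L:limit}
The line $L^\infty_b$ has the following properties.
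\begin{enumerate}
\item[(a)] The space $F_b^{a-\ell}\cap W^I_{-\ell}$ equals $L^\infty_b$ if $\ell=c$, and is zero otherwise.
\item[(b)] The line lies in $(\iota_*\bH_\bC)_b$, and does not depend on the chart.
\item[(c)] $Q(F^a_b,\overline{L^\infty_b})\neq0$.
\item[(d)] $L^\infty_b\subset W^J_{-c_J}$ for every $J\subset I$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{L:c} we have $F^a_b=I^{a,w+c-a}$, and so $L^\infty_b\subset I^{a-c,w-a}$. The symmetries of \S\ref{S:deligne} show that $I^{p,q}=0$ for $q<w-a$, and that $\bigoplus_pI^{p,w-a}$ is a line. A summand $I^{p,q}$ of $F^{a-\ell}_b\cap W^I_{-\ell}$ has $p\ge a-\ell$ and $p+q\le w-\ell$. It can be nonzero only if $(p,q)=(a-\ell,w-a)$. This proves (a).

For $i\in I$ we get $N_iL^\infty_b\subset F_b^{a-c-1}\cap W^I_{-c-1}=0$. This proves (b).

Since $I^{r,s}=0$ for $r<w-a$, we have $\overline{L^\infty_b}=I^{w-a,a-c}$. This proves (c). It also shows that $\overline{L^\infty_b}$ is orthogonal to every mixed Hodge substructure that does not contain $F^a_b$. Taking that substructure to be $\ker N_J^{c_J}$ gives $\overline{L^\infty_b}\subset\im N_J^{c_J}$. Therefore
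\[
  L^\infty_b\ \subset\ \ker N_J\cap\im N_J^{c_J}\ \subset\ W^J_{-c_J}.\qedhere
\]
\end{proof}

\section{Tame sections}\label{S:tame}

From now on $\Lambda$ is assumed to be semiample. Replacing $\bH$ by a tensor power replaces $\Lambda$ by a power and $\omega$ by a multiple. We may therefore assume that
\[
  \Lambda=\pi^*L ,
\]
where $\pi:\olB\to X$ is as in \eqref{E:pi}, $\pi_*\cO_{\olB}=\cO_X$, and $L$ is very ample. Put $R=\bigoplus_{m\ge0}H^0(\olB,\Lambda^m)$.

\subsection{Bounded endomorphisms}

Let $\cB\subset\mathcal{H}om(\cH,\Lambda)\subset\mathcal{E}nd(\cH)$ be the subsheaf of those maps whose restriction to $Z_J$ preserves $W^J$, for every $J$. It is a coherent algebraic sheaf. Over $B$ it is all of $\mathcal{H}om(\cH,\Lambda)$.

\begin{lemma}\label{L:bounded}
A holomorphic section $\alpha$ of $\cB$ defined near $b\in\olB$ has bounded Hodge norm near $b$.
\end{lemma}

\begin{proof}
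We apply \eqref{E:norm} to $\operatorname{End}(\bH)$. There $W^J_0$ consists of the endomorphisms that preserve $W^J$. By symmetry it suffices to treat the region $y_1\ge\dots\ge y_k$.

Write $\alpha=\sum g_v\tilde v$ with $g_v$ holomorphic. A term with all $\ell_j\le0$ is bounded. For any other term, let $j$ be the least index with $\ell_j>0$. Then $g_v$ vanishes on $Z_{\{1,\dots,j\}}$, so $g_v=O(e^{-2\pi y_j})$. On the other hand, \eqref{E:norm} bounds $\|\tilde v\|$ by a power of $y_j$.
\end{proof}

\subsection{Definition}\label{S:def}

Let $p:\Lambda^\times\to\olB$ be the complement of the zero section in $\Lambda$. Let $e$ be the tautological section of $p^*\Lambda\subset p^*\cH$. A section $\alpha$ of $p^*\cB$ gives a logarithmic one-form $\alpha(\nabla e)/e$. These forms constitute a coherent, $\bC^*$--invariant subsheaf
\[
  \cK\ \subset\ \Omega^1_{\Lambda^\times}(\log p^{-1}Z).
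\]
A holomorphic function $\sigma$ on an open subset of $\Lambda^\times$ is \emph{tame} if $d\sigma$ is a holomorphic section of $\cK$.

A section $s=g\,\Omega^m$ of $\Lambda^m$ is the same thing as the function $\lambda\Omega\mapsto\lambda^{-m}g$ on $\Lambda^\times$. The tame elements of $R$ form a graded subring
\[
  R^\flat\ \subset\ R .
\]
If $s$ is tame, then restricting to $\lambda=1$ shows that locally on $\olB$ there is a section $\alpha$ of $\cB$ with
\begin{equation}\label{E:tame}
  \alpha(\Omega)=-m\,g\,\Omega\qquad\text{and}\qquad\alpha(\nabla\Omega)=dg\otimes\Omega .
\end{equation}

\begin{theorem}\label{T:main}
Let $\bH$ be as in \S\ref{S:line}, with $\Lambda=\pi^*L$ as above.
\begin{enumerate}
\item[(a)] The ring $R^\flat$ is finitely generated, and $X\to X^\flat=\Proj R^\flat$ is a finite bijective morphism.
\item[(b)] If $R^\flat_m$ has no base points, then the morphism $f:\olB\to\bP^N$ that it defines satisfies \eqref{E:dom}.
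\item[(c)] The map $\olB\to X^\flat$ is an open immersion on the subset of $B$ where $\omega$ is positive definite.
\item[(d)] Every morphism $f:\olB\to\bP^N$ that satisfies \eqref{E:dom} factors through $\pi$.
\end{enumerate}
\end{theorem}

Theorem \ref{T:intro} follows by choosing $m$ so that $R^\flat_m$ embeds $X^\flat$. We prove part (b) now. The other parts are proved in \S\ref{S:proof}.

\subsection{Proof of Theorem \ref{T:main}(b)}

Since $\olB$ is compact, the assertion is local near a point $b\in\olB$. Choose a basis $s_i=g_i\Omega^m$ of $R^\flat_m$ with $g_0(b)\ne0$, and choose $\alpha_i$ as in \eqref{E:tame}. Set
\[
  u_i=g_i/g_0,\qquad\beta_i=(g_0\alpha_i-g_i\alpha_0)/g_0^2 .
\]
Then $\beta_i$ is a section of $\cB$ with $\beta_i(\Omega)=0$. Hence
\[
  du_i(\xi)\,\Omega\ =\ \beta_i(\nabla_\xi\Omega)\ =\ \beta_i(\theta_\xi\Omega).
\]
Lemma \ref{L:bounded} and \eqref{E:omega} now give $|du_i(\xi)|\le C|\xi|_\omega$. Finally, $f^*\FS$ is bounded by a multiple of $\sum|du_i|^2$. \qed

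\section{Periods near a $\pi$--fibre}\label{S:fibre}

The aim of this section is Proposition \ref{P:coord}, which provides local tame functions on the cone over $X$. Fix $x\in X$ and put $A=\pi^{-1}(x)$. We take $\Omega$ to be the pullback of a frame of $L$ near $x$.

\subsection{A flat section along the fibre}

\begin{proposition}\label{P:flat}
There is a section $\nu\in H^0(A,\iota_*\bH_\bC)$ whose germ at each $b\in A$ spans $L^\infty_b$.
\end{proposition}

The proof occupies \S\S\ref{S:f1}--\ref{S:f4}.

\subsubsection{Reduction to a disc}\label{S:f1}
By Lemma \ref{L:limit}(c) there is a unique $\nu_b\in L^\infty_b$ for which the holomorphic function $Q(\Omega,\overline{\nu_b})$ takes the value $1$ at $b$. We must show that $\nu_{b'}=\nu_b$ for all $b'\in A$ close to $b$.

Fix a chart $U$ at $b$. Every $b'\in A$ close enough to $b$ lies, together with $b$, on a holomorphic disc $\gamma:\Delta\to A\cap U$. To see this, resolve the components of $A$. Cover the preimage of $b$ by small coordinate balls centered on it. By properness their images contain a neighborhood of $b$ in $A$, and we may use straight discs through the centers.

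Let $J=\{j\mid t_j\circ\gamma\equiv0\}$, $c=c_J$ and $\Delta^\circ=\gamma^{-1}(Z^*_J)$. The complement of $\Delta^\circ$ in $\Delta$ is discrete.

\subsubsection{The graded class is flat}\label{S:f2}
Let $T$ be a resolution of the Zariski closure of $\gamma(\Delta)$, chosen as in \eqref{E:deg}. The section $\Omega$ trivializes $\Lambda|_T$. Applying \eqref{E:deg} to the curves in $T$ shows that the semipositive form $\omega_J$ vanishes on $T^\circ$.

It follows that $[\Omega]$ spans a flat unitary line in $\Gr_c^{W^J}$. The residues of the connection on this line are nilpotent, hence zero. So $\Lambda|_T$ is a flat unitary bundle on the compact manifold $T$, and its holomorphic section $[\Omega]$ is flat. Therefore $[\Omega]$ is flat along $\Delta^\circ$.

\subsubsection{The limit line is constant on $\Delta^\circ$}
Let $\hat u:\Delta\to H_\bC$ represent $\Omega\circ\gamma$ in the trivialization of \S\ref{S:not}. On the universal cover of $\Delta^\circ$ put
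\[
  u=\exp\big(\textstyle\sum_{i\notin J}z_iN_i\big)\,\hat u,\qquad n=N_J^c\,u .
\]
Then $n(\tau)$ spans $L^\infty_{\gamma(\tau)}$. By \S\ref{S:f2} the class of $n$ in $\Gr^{W^J}_{-c}$ is constant. Together with Griffiths transversality, this gives
\[
  dn/d\tau\ \in\ F^{a-c-1}\cap W^J_{-c-1} .
\]
The right side is zero by Lemma \ref{L:limit}(a). So $n$ is a constant vector.

\subsubsection{The punctures}\label{S:f4}
Let $\tau_0\in\Delta\setminus\Delta^\circ$ and $J'=I(\gamma(\tau_0))$. For $i\in J'\setminus J$ write
\[
  z_i\circ\gamma\ =\ m_i\,\frac{\log(\tau-\tau_0)}{2\pi\sqrt{-1}}+h_i(\tau),
\]
with $m_i>0$ and $h_i$ holomorphic at $\tau_0$. Put $N'=\sum m_iN_i$. A loop around $\tau_0$ multiplies $u$ by $\exp N'$. As $n$ is constant, we get $N'n=0$.

We may thus delete the logarithmic term from the formula for $n$ and let $\tau\to\tau_0$. This yields
\[
  n\ \in\ \exp\big(\textstyle\sum_{i\in J'\setminus J}h_i(\tau_0)N_i\big)\,F^{a-c}_{\gamma(\tau_0)} .
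\]
We also have $n\in W^J_{-c}\cap\ker(N_J+N')\subset W^{J'}_{-c}$, by \eqref{E:rel}. Lemma \ref{L:limit}(a,b) now shows that $n$ spans $L^\infty_{\gamma(\tau_0)}$.

So $n$ spans the limit line at every point of the disc. In particular it is a multiple of both $\nu_b$ and $\nu_{b'}$. On $\Delta^\circ$ the function $Q(\Omega,\overline n)\circ\gamma=Q(u,\overline n)$ depends only on the class of $u$ in $\Gr_c^{W^J}$, and is therefore constant. Hence $\nu_{b'}=\nu_b$. This proves Proposition \ref{P:flat}. \qed

\subsection{Tame periods}

Let $P_x\subset H^0(A,\iota_*\bH_\bQ)$ be the space of sections whose germ at each $b\in A$ lies in $W^J_{-c_J}$ for all $J\subset I(b)$. These conditions are rational and $A$ is compact. So the same conditions define $P_x\otimes\bC$ inside $H^0(A,\iota_*\bH_\bC)$. Lemma \ref{L:limit}(d) then gives
\begin{equation}\label{E:nuP}
  \nu\ \in\ P_x\otimes\bC .
\end{equation}

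Each $v\in P_x\otimes\bC$ extends to a flat section of $\cH$ on a neighborhood of $A$. It defines a single-valued \emph{period}
\[
  \sigma_v\ =\ Q(e,v)
\]
on the part of $\Lambda^\times$ over that neighborhood. Let $X^\times$ be the complement of the zero section in $L$. Because $\pi$ is proper and $\pi_*\cO_{\olB}=\cO_X$, the function $\sigma_v$ descends to the part of $X^\times$ over a neighborhood of $x$.

\begin{lemma}\label{L:period}
The period $\sigma_v$ is tame over a neighborhood of $A$.
\end{lemma}

\begin{proof}
Let $\alpha=Q(\,\cdot\,,v)\,\Omega$, and work in a small chart at $b\in A$. Along $Z_J$ we have $v\in W^J_{-c_J}$, so $\alpha$ kills $W^J_{c_J-1}$. By Lemma \ref{L:c} the image of $\alpha$ lies in $W^J_{c_J}$. Hence $\alpha$ preserves $W^J$, and so is a section of $\cB$. Writing $e=\lambda\Omega$, we have $d\sigma_v=Q(\nabla e,v)=\lambda\,\alpha(\nabla e)/e$.
\end{proof}

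\subsection{Periods as coordinates}

\begin{proposition}\label{P:coord}
Let $S\subset X$ be an irreducible closed subvariety, and let $S^\times\subset X^\times$ be its preimage. There is a Zariski dense set of smooth points $x\in S$ with the following property: the differentials $d\sigma_v$, $v\in P_x\otimes\bC$, span the cotangent space of $S^\times$ at every point over $x$.
\end{proposition}

\begin{proof}
Let $S^\circ$ be a nonempty Zariski open subset of the smooth locus of $S$. We will find such a point in $S^\circ$.

Choose an irreducible subvariety $\widetilde S\subset\olB$ that maps onto $S$ and is generically finite over it. Let $Z_J^*$ be the stratum containing its generic point, and put $c=c_J$. The top self-intersection of $\Lambda$ on $\widetilde S$ is positive. By \eqref{E:deg}, the form $\omega_J$ is positive definite on some small ball $T'$ in the smooth locus of $\widetilde S\cap Z_J^*$. We may assume that $T'$ lies in a chart and maps biholomorphically onto an open subset of $S^\circ$.

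On $T'$ the class $[\Omega]$ is a holomorphic map to $\Gr^{W^J}_cH_\bC$. Let $E\subset\Gr^{W^J}_cH$ be the smallest rational subspace whose complexification contains the image of this map. It lies in the primitive part. For each proper rational subspace $E'\subset E$, the condition $[\Omega]\in E'_\bC$ defines a proper analytic subset of $T'$. There are countably many such subsets. Choose $b\in T'$ outside all of them, and put $x=\pi(b)$.

Let $\overline P\subset\Gr^{W^J}_{-c}H$ be the image of $P_x$. By Proposition \ref{P:flat} and \eqref{E:nuP}, its complexification contains $N_J^c[\Omega(b)]$. The map $N_J^c:\Gr_c\to\Gr_{-c}$ is a rational isomorphism. So our choice of $b$ forces
\[
  N_J^cE\ \subset\ \overline P .
\]
Consequently, for every $\epsilon\in E_\bC$ there is a period $\sigma_v$ that restricts over $T'$, near $b$, to the function $\lambda\Omega\mapsto\lambda\,Q([\Omega],N_J^c\epsilon)$.

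Take a nonzero tangent vector to $S^\times$ at a point over $x$. Let $u$ be the derivative of $\lambda[\Omega]$ in this direction. Then $u\in E_\bC\cap F^{a-1}$, and $u\neq0$ because $\omega_J$ is positive definite. Write
\[
  u\ =\ \lambda'[\Omega(b)]+u' ,
\]
where $u'$ lies in the second Hodge summand. Both terms belong to $E_\bC$. Put $\epsilon=\overline{u'}$ if $u'\ne0$, and $\epsilon=\overline{[\Omega(b)]}$ otherwise. The Hodge--Riemann relations give $Q(u,N_J^c\epsilon)\ne0$. So some $d\sigma_v$ is nonzero on the given tangent vector.
\end{proof}

\section{The kernel of a derivation}\label{S:der}

In this section $R$ is any finitely generated $\bC$--algebra, $M$ is a finitely generated $R$--module, and $\delta:R\to M$ is a $\bC$--linear derivation. At each closed point $y$ the derivation extends continuously to $\widehat R_y\to\widehat M_y$.

\begin{theorem}\label{T:der}
Suppose that every irreducible closed subvariety $Y\subset\Spec R$ has a Zariski dense set of smooth points $y$ at which the following holds: some elements of $\widehat R_y$ that are killed by $\delta$ restrict to formal coordinates on $Y$. Then $R$ is integral over $\ker\delta$, and $\ker\delta$ separates the closed points of $\Spec R$.
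\end{theorem}

\subsection{Plan of the proof}

The hypothesis passes to quotients of $M$, so we may use Noetherian induction on the support of $M$. The case $M=0$ is trivial. Let $\fa$ be the annihilator of $M$, and let $\fr$ be its radical. Note that $\delta(\fa^2)=0$.

We first make $\delta$ linear at the generic points of the support (\S\ref{S:field}). This gives a partial inverse of $\delta$ whose poles have bounded order (\S\ref{S:inverse}). We then use the inverse to correct approximate solutions (\S\ref{S:correct}).

\subsection{A constant coefficient field}\label{S:field}

Let $\fp$ be a minimal prime of $\fa$. The ring $O=(R/\fa^2)_\fp$ is Artinian local. Write $\fm$ for its maximal ideal.

\begin{lemma}\label{L:field}
The ring $O$ has a coefficient field $K\supset\bC$ with $\delta(K)=0$ in $M_\fp$.
\end{lemma}

\begin{proof}
Coefficient fields containing $\bC$ exist, and $\fm$ is nilpotent. So it suffices to start from a coefficient field $K$ with $\delta(K)\subset\fm^jM_\fp$, and to find one that is killed by the induced derivation
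\[
  \delta:O\ \to\ M'=M_\fp/\fm^{j+1}M_\fp .
\]
In $M'$ we have $\fm\,\delta(K)=0$. Hence the restriction $\delta:\fm\to M'$ is $K$--linear.

Let $x_1,\dots,x_d$ be a transcendence basis of $K$ over $\bC$. We claim that
\begin{equation}\label{E:claim}
  \delta x_i\ \in\ \delta(\fm).
\end{equation}
Spread the situation out to a small affine neighborhood $\Spec O'$ of $\fp$ in $\Spec R/\fa^2$. We may arrange that $O'=O_0\oplus\fn$, where $\fn$ is the nilradical and $O_0$ is a smooth subalgebra with fraction field $K$ that contains the $x_i$. We may also arrange that $M'$ spreads out to a quotient $M''$ of $M\otimes O'$ in which $\fn\,\delta(O_0)=0$, and that $M''/\delta(\fn)$ is a free $O_0$--module.

Apply the hypothesis to $Y=V(\fp)$. It gives a closed point $y\in\Spec O'$ and elements $g_1,\dots,g_d\in\widehat O'_y$ that are killed by $\delta$ and are coordinates modulo $\widehat\fn$. Choose power series $\varphi_i$ with
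\[
  x_i-\varphi_i(g_1,\dots,g_d)\ \in\ \widehat\fn .
\]
By the chain rule, $\delta x_i\in\delta(\widehat\fn)$. By continuity, $\delta$ on $\widehat\fn$ is the completion of the $O_0$--linear map $\delta|_\fn$. So the class of $\delta x_i$ in the free module $M''/\delta(\fn)$ vanishes after completion at $y$. It is therefore zero, which proves \eqref{E:claim}.

Write $\delta x_i=\delta n_i$ with $n_i\in\fm$, and put $x_i'=x_i-n_i$. By Hensel's lemma the subfield $\bC(x_1',\dots,x_d')\subset O$ lies in a coefficient field $K'$. The derivation $\delta:K'\to M'$ vanishes on this subfield, over which $K'$ is algebraic. So it vanishes on $K'$.
\end{proof}

\subsection{A partial inverse}\label{S:inverse}

With $K$ as in Lemma \ref{L:field}, the map $\delta:O\to M_\fp$ is $K$--linear, and $\delta(O)=\delta(\fm)$. Choose a $K$--linear map $G_\fp:M_\fp\to\fm$ with $\delta G_\fp\delta=\delta$. Since $O=K\oplus\fm$ and $\fm$ is nilpotent, every sufficiently long iterated commutator of $G_\fp$ with elements of $O$ vanishes. That is, $G_\fp$ is a differential operator.

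Let $\Sigma\subset R$ be the complement of the union of the minimal primes of $\fa$. The maps $G_\fp$ assemble to a differential operator
\[
  G:\Sigma^{-1}M\ \to\ \Sigma^{-1}(\fr/\fa^2),\qquad \delta G\delta=\delta ,
\]
of some order $k$.

The $R$--module generated by $G(M)$ is finitely generated. Indeed, it is generated by the elements $G(\mu\,q)$, where $q$ runs over generators of $M$, and $\mu$ runs over the monomials of degree at most $k$ in generators of $R$. We may therefore choose $h\in\Sigma$ such that
\begin{enumerate}
\item[(i)] $h\,G(M)$ lies in the image of $\fr$, and
\item[(ii)] $h$ kills the kernel of $M\to\Sigma^{-1}M$.
\end{enumerate}

For $q\in M$, the $(k+1)$-st difference of the sequence $j\mapsto h^{-j}G(h^jq)$ vanishes. So each term of this sequence is an integral combination of the terms with $j\le k$. Together with (i), this gives
\begin{equation}\label{E:pole}
  G(h^{k+3}M)\ \subset\ \text{image of }h^2\fr .
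\end{equation}

\subsection{Proof of Theorem \ref{T:der}}\label{S:correct}

Put
\[
  R_1=\{r\in R\mid\delta r\in h^{k+3}M\}.
\]
The support of $M/h^{k+3}M$ is strictly smaller than that of $M$. By induction, $R$ is integral over $R_1$, and $R_1$ separates closed points.

Let $r\in R_1$. By \eqref{E:pole} there is $n\in\fr$ such that $h^2n$ maps to $G(\delta r)$. Set $r'=r-h^2n$. Then $\delta r'$ vanishes in $\Sigma^{-1}M$. Moreover
\[
  \delta r'=\delta r-h^2\delta n-2hn\,\delta h\ \in\ hM .
\]
Write $\delta r'=hq$. Then $q$ also vanishes in $\Sigma^{-1}M$, and so $\delta r'=0$ by (ii). We have shown that
\[
  R_1\ \subset\ \ker\delta+\fr .
\]

Hence $R/\fr$ is integral over $\ker\delta$, and $\ker\delta$ separates the closed points of $V(\fa)$. Recall that $\fa^2\subset\ker\delta$. Two distinct closed points that are not both in $V(\fa)$ are separated by an element of $\fa^2$.

Finally, let $r\in R$. There is a monic polynomial $\varphi$ with coefficients in $\ker\delta$ such that $\varphi(r)\in\fr$. A power of $\varphi(r)$ lies in $\fa^2\subset\ker\delta$. So $r$ is integral over $\ker\delta$. \qed

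\section{Proof of Theorem \ref{T:main}}\label{S:proof}

We return to the notation of \S\ref{S:tame}.

\subsection{Part (a)}

The variety $X^\times$ is the complement of the vertex in $\Spec R$. Let $\hat\pi:\Lambda^\times\to X^\times$ be the base change of $\pi$. The sheaf
\[
  \cM\ =\ \hat\pi_*\big(\Omega^1_{\Lambda^\times}(\log p^{-1}Z)/\cK\big)
\]
is coherent. The exterior derivative induces a derivation $\delta:\cO_{X^\times}\to\cM$.

Let $M\subset H^0(X^\times,\cM)$ be the $R$--submodule generated by $\delta(R)$. It is graded. It is also finitely generated, being a quotient of the module of K\"ahler differentials of $R$. Its associated sheaf on $X^\times$ is a subsheaf of $\cM$. By definition,
\[
  R^\flat\ =\ \ker(\delta:R\to M).
\]

We check the hypothesis of Theorem \ref{T:der} for an irreducible closed $Y\subset\Spec R$. There is nothing to check if $Y$ is the vertex. Otherwise let $S\subset X$ be the closure of the image of $Y\cap X^\times$. The smooth points $y\in Y$ that lie over the points $x$ of Proposition \ref{P:coord} are Zariski dense in $Y$. At such a point, suitable functions $\sigma_v-\sigma_v(y)$ restrict to coordinates on $Y$. They are killed by $\delta$, by Lemma \ref{L:period} and the compatibility of the proper direct image $\hat\pi_*$ with analytification.

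So $R$ is finite over $R^\flat$, and $R^\flat$ is finitely generated by the Artin--Tate lemma. The map $\Spec R\to\Spec R^\flat$ is a $\bC^*$--equivariant bijection on closed points. Passing to orbits proves (a).

\subsection{Part (c)}

Suppose that $\omega$ is positive definite at $b\in B$. By \eqref{E:deg}, every curve through $b$ has positive $\Lambda$--degree. The connected fibre of $\pi$ through $b$ is therefore a point, and $\pi$ is an isomorphism over a neighborhood of $\pi(b)$.

By \eqref{E:omega} the map $\nabla e:T\Lambda^\times\to p^*\cH$ is injective over $b$. So $\cK$ is the whole cotangent sheaf there, and $M$ vanishes over $\pi(b)$. Choose a homogeneous $g$ of positive degree in the square of the annihilator of $M$, with $g(b)\neq0$. Then $gR\subset R^\flat$, and hence $R_g=R^\flat_g$. So $X\to X^\flat$ is an isomorphism near $\pi(b)$.

\subsection{Part (d)}

Choose an integer $k$ such that the Hodge metric and the Fubini--Study metric give $\Lambda^k\otimes f^*\cO(-1)$ semipositive curvature on $B$. In a chart, let $\phi$ be the weight of this metric. It differs from $-k\log\|\Omega\|^2$ by a smooth function.

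Pick $v$ so that $Q(\Omega,\tilde v)$ is nonzero at the center of the chart. Applying \eqref{E:norm} to $\Omega$ and to $\tilde v$ bounds both $\|\Omega\|$ and $\|\Omega\|^{-1}$ by a power of $1+\sum y_i$. Thus
\[
  |\phi|\ \le\ C'+C'\log\big(1+\textstyle\sum y_i\big).
\]
It follows that $\phi$ extends across $Z$ as a plurisubharmonic function with vanishing Lelong numbers. A line bundle with such a metric is nef \cite{Dem}.

Since $\Lambda$ is trivial on the fibres of $\pi$, the map $f$ contracts every curve in these fibres. As $\pi_*\cO_{\olB}=\cO_X$, the map $f$ factors through $\pi$. This completes the proof of Theorem \ref{T:main}. \qed

\section{Hyperbolic imbedding}\label{S:hyp}

\subsection{Holomorphic discs}

We return to the Griffiths bundle of \S\ref{S:setup}. Let $d_\omega$ be the length pseudodistance of $\omega$ on $B$. Let $d_X$ be the distance on $X$ inherited from a projective embedding.

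\begin{corollary}\label{C:holder}
There are constants $C,\varepsilon>0$ such that
\[
  d_X(\pi(b),\pi(b'))\ \le\ C\,d_\omega(b,b')^{\varepsilon}\qquad\text{for all }b,b'\in B .
\]
The maps $\pi\circ\gamma$, with $\gamma\in\Hol(\Delta,B)$, form a relatively compact subset of $\Hol(\Delta,X)$.
\end{corollary}

\begin{proof}
The map $B\to X^\flat$ is Lipschitz by Theorem \ref{T:main}(b). The inverse of $X\to X^\flat$ is a continuous semialgebraic map on a compact set. So it is H\"older continuous by the \L ojasiewicz inequality. This gives the estimate.

By the Schwarz lemma of Griffiths--Schmid \cite{GS}, the form $\gamma^*\omega$ is bounded by a fixed multiple of the Poincar\'e metric. Hence the maps $\pi\circ\gamma$ are equicontinuous, and the Arzel\`a--Ascoli theorem applies.
\end{proof}

\subsection{Period images}

Let $\Gamma$ be neat and arithmetic, and let $\wp\subset\Gamma\backslash D$ be the image of a proper period map. We use the following property of $\BB$ from \cite{BFMT}. Let $B'\to\wp$ be a morphism from a smooth variety, and let $\olB{}'$ be a simple normal crossing compactification of $B'$. Then the morphism extends to $\olB{}'\to\BB$, and an ample bundle on $\BB$ pulls back to a power of the Griffiths bundle. In particular, the extension factors through the completion \eqref{E:pi} of $B'$.

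By Kiernan's criterion \cite{Ki}, a subspace $Y$ of a compact complex space $\overline Y$ is hyperbolically imbedded if and only if $\Hol(\Delta,Y)$ is relatively compact in $\Hol(\Delta,\overline Y)$.

\begin{theorem}\label{T:hyp}
The period image $\wp$ is hyperbolically imbedded in $\BB$.
\end{theorem}

\begin{proof}
Put $\wp_0=\wp$, and let $\wp_{i+1}$ be the singular locus of $\wp_i$. Choose projective resolutions $B_i\to\wp_i$ that are isomorphisms over $\wp_i\setminus\wp_{i+1}$. Each $\wp_i$ is the image of a subvariety of the original base, so the map $B_i\to\Gamma\backslash D$ is horizontal. Since $\Gamma$ is neat, this map defines a polarized integral variation with unipotent local monodromy.

Given $\gamma\in\Hol(\Delta,\wp)$, let $i$ be the largest index with $\gamma(\Delta)\subset\wp_i$. By properness $\gamma$ lifts to $B_i$. The $B_i$ have only finitely many components in all. Corollary \ref{C:holder}, applied to each of them, shows that $\Hol(\Delta,\wp)$ is relatively compact in $\Hol(\Delta,\BB)$.
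\end{proof}

Noguchi \cite{No} proved the following statement for every hyperbolically imbedded subspace of a compact complex space. By Theorem \ref{T:hyp} it holds for period images.

\begin{corollary}\label{C:noguchi}
Let $Y$ be a normal crossing divisor in a complex manifold $T$. Suppose that holomorphic maps $g_n:T\setminus Y\to\wp$ converge locally uniformly to $g:T\setminus Y\to\wp$. Then these maps extend holomorphically to $T\to\BB$, and the extensions converge locally uniformly on $T$.
\end{corollary}

\end{document}
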